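# How long can the Maker–Breaker domination game last?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gledel, Iršič and Klavžar showed that every triple 2 ≤ r ≤ s ≤ t occurs as (γ, γ_MB, γ′_MB). We determine exactly which orders a connected graph with these values can have, and we extend the result to t = ∞ for s ≥ r+39. The extension rests on connected graphs of odd order n with γ_MB = (n+1)/2. These answer a question of the same authors and disprove a conjecture stated by Qi. We also show that recognising the graphs with γ_MB = ⌈n/2⌉, or with γ′_MB = ⌊n/2⌋, is PSPACE-complete. Finally, in a graph without isolated vertices, a finite value of either invariant is at most 3/2 times the matching number. This bound is sharp up to an additive constant.

## 1. Introduction

In the Maker–Breaker domination game [6], Dominator and Staller alternately claim *free* (unclaimed) vertices of a finite simple graph G. Dominator wins when his vertices dominate G. Staller wins when she owns a whole closed neighbourhood N[v].

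Following [8], γ_MB(G) is the least number of his moves within which Dominator can force a win when he starts (the *D-game*). The number γ′_MB(G) is defined in the same way when Staller starts (the *S-game*). The value is ∞ if he cannot force a win. We write γ for the domination number and ν for the matching number, and call (γ(G), γ_MB(G), γ′_MB(G)) the *type* of G.

### Previous results

Gledel, Iršič and Klavžar [8] proved the following.

* **Realization.** Always γ ≤ γ_MB ≤ γ′_MB, and every integer triple 2 ≤ r ≤ s ≤ t is a type [8, Theorem 3.1]. Their graph has order 2t + 2(s−r) + 2.
* **Trees and cycles.** They determined both invariants on these graphs. For nontrivial trees and for cycles, their formulas say that every finite value equals ν.
* **General bounds.** For a graph of order n, finite values satisfy

$$\gamma_{\rm MB}(G)\le\lceil n/2\rceil,\qquad \gamma'_{\rm MB}(G)\le\lfloor n/2\rfloor. \tag{1}$$

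The first open problem in [8] asks whether a connected graph of odd order other than K₁ attains the first bound in (1). It also asks for a characterization of the extremal graphs for both bounds. Qi [9] stated as a conjecture that no such graph of odd order exists.

Later work includes exact values for ladders [7] and corona products [5], and realization results for biased games [2]. Deciding the winner is PSPACE-complete [6], and is polynomial for the S-game on outerplanar and block graphs [1]. To my knowledge, both parts of the problem above have remained open, and no bound in terms of ν was known for general graphs.

### New results

The first theorem strengthens the realization theorem by prescribing the order as well.

**Theorem 1.** Let 2 ≤ r ≤ s be integers.

(a) For an integer t ≥ s, a connected graph of order n and type (r,s,t) exists if and only if n ≥ 2t.

(b) For s ≥ r+39, a connected graph of order n and type (r,s,∞) exists if and only if n ≥ 2s−1.

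(c) For type (r,s,∞) with arbitrary s ≥ r, the condition n ≥ 2s−1 is necessary and n ≥ 2s+1 is sufficient.

The case n = 2s−1 of (b) already refutes the conjecture. It fails even for bipartite graphs.

**Theorem 2.** For every odd n ≥ 77 there is a connected bipartite graph of order n with γ_MB = (n+1)/2.

**Theorem 3.** Deciding whether γ_MB(G) = ⌈n/2⌉ is PSPACE-complete, and so is deciding whether γ′_MB(G) = ⌊n/2⌋. Each problem remains PSPACE-hard on connected bipartite graphs whose order has a prescribed parity and for which the invariant is known to be finite.

Thus, unless NP = PSPACE, the extremal graphs for (1) have no characterization by certificates checkable in polynomial time.

The last theorem shows how far the equality with ν on trees and cycles survives, as an upper bound, in general graphs.

**Theorem 4.** If G has no isolated vertex, then each of γ_MB(G) and γ′_MB(G) is either infinite or at most 3ν(G)/2. For each of the two invariants, there are connected bipartite graphs with arbitrarily large ν on which it is finite and at least 3ν/2 − 14.

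The main tool is a simulation of hypergraph games by domination games (Proposition 7). Such transfers appear in [2, 6]. The new feature here is that Staller can force every auxiliary vertex to be played.

## 2. Conventions

A hypergraph H has nonempty edges, which may be repeated. In the game on H, Dominator tries to *hit* (claim a vertex of) every edge, and Staller tries to claim a whole edge. Let w(H) be the least number of moves within which Dominator can force a win when Staller starts; this is Breaker's winning number from [3]. If H has no edges, then w(H) = 0.

The next lemma is standard; compare [8, Lemma 2.3 and Theorem 6.1].

**Lemma 5.** Suppose Staller is to move, and H₁, …, H_p are hypergraphs on pairwise disjoint sets of free vertices, with each w(H_i) finite. Then Dominator can hit all their edges within Σ w(H_i) further moves.

*Proof.* He runs an optimal second-player strategy on each H_i and replies in the part where Staller has just played. Her move may lie in no unfinished part, or be a vertex he already pretends is hers. In that case he pretends that she has claimed a further vertex of an unfinished part, and replies to that. Each of his moves is then a move of one of the p strategies. ∎

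In particular, he can hit p disjoint pairs of free vertices within p moves.

We write **v → v′** for the following exchange. Staller claims v, after which some closed neighbourhood consists of her vertices and one free vertex v′. Dominator then claims v′, since any other reply loses.

## 3. The switch

A *switch of length m* has the 2m+14 vertices

$$x_0,\dots,x_m,\qquad c_1,\dots,c_m,\qquad b,\qquad p_j,\ q_j,\ z_j,\ z'_j\quad(j=1,2,3).$$

Its edges are given by

$$
\begin{aligned}
N(c_i)&=\{x_{i-1},x_i\} &&(1\le i\le m),\\
N(p_j)=N(q_j)&=\{z_j,b,x_0\} &&(j=1,2),\\
N(p_3)=N(q_3)&=\{z_3,b,x_m\}.
\end{aligned}
$$

The vertices z′_j will receive neighbours later. Call the vertices c_i, p_j, q_j *inner*.

Let a switch W be an induced subgraph of the graph being played on. We call W *fresh* if all its vertices are free and every neighbour outside W of an inner vertex belongs to Staller.

**Lemma 6.** Suppose W is fresh and Staller is to move.

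(a) Suppose that, for some i with 2 ≤ i ≤ m−1, the vertex x_i has one free neighbour d outside W, and all its other neighbours outside W belong to Staller. Then Staller wins.

(b) If Staller claims x₀, then every reply other than b loses for Dominator.

*Proof.* Put B_j = {p_j, q_j, z_j}. Call B_j *armed* if its three vertices are free and Staller owns b together with x₀ (for j = 1,2) or x_m (for j = 3).

If B_j is armed at Staller's turn, she wins by claiming z_j and then one of p_j, q_j. Hence she also wins if two of the sets B_j are armed at Dominator's turn.

(a) Staller claims x_i. Let v be Dominator's reply, and put

$$
\begin{aligned}
L&=\{x_0,c_1,\dots,x_{i-1},c_i\}\cup\{b\}\cup B_1\cup B_2,\\
R&=\{c_{i+1},x_{i+1},\dots,c_m,x_m\}\cup\{x_0,b\}\cup B_1\cup B_2\cup B_3.
\end{aligned}
$$

* If v ∉ L, she plays x_{i−1} → c_i, …, x₀ → c₁. She then claims b, arming B₁ and B₂.
* If v ∉ R, she plays x_{i+1} → c_{i+1}, …, x_m → c_m. She then claims b, arming B₃, so Dominator must reply in B₃. She then claims x₀, arming B₁ and B₂.
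* Otherwise v ∈ L∩R = {x₀,b} ∪ B₁ ∪ B₂, so x_{i−1}, c_i, c_{i+1}, x_{i+1} and d are free. She plays c_i → x_{i−1} and then claims c_{i+1}. She now threatens to complete N[c_{i+1}] with x_{i+1} and to complete N[x_i] with d.

She wins in each case.

(b) If the reply is outside {b} ∪ B₁ ∪ B₂, she claims b, arming B₁ and B₂. If the reply is in B₁ ∪ B₂, she plays x₁ → c₁, …, x_m → c_m and claims b. This arms B₃ and one of B₁, B₂. ∎

## 4. Simulating a hypergraph

Let H have h vertices and e edges, where h = e = 0 is allowed. Put k = e+6 and m = k+3. Take two disjoint switches W¹, W² of length m, together with the vertices of H. We use the following notation.

* For 0 ≤ i ≤ k, the set P_i consists of the two copies of x_{i+2}.
* The set A consists of both copies of x₀ and both copies of b.
* The set F consists of both copies of each of x₁, x_m, z′₁, z′₂, z′₃.
* The list T₁, …, T_k consists of the e edges of H and the six triples {x₀, z_j, z′_j}, three from each switch.

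Add vertices u₀, …, u_k and d₀, …, d_k with neighbourhoods

$$
\begin{aligned}
N(u_0)=N(d_0)&=P_0\cup A\cup F\cup V(H),\\
N(u_i)&=P_i\cup T_i &&(1\le i\le k),\\
N(d_i)&=P_i\cup A &&(1\le i\le k).
\end{aligned}
$$

There are no other edges. Call this graph G′(H), and let G(H) = G′(H) − u₀.

**Proposition 7.** The graphs G(H) and G′(H) are connected and bipartite, of orders 6e+77+h and 6e+78+h respectively. Each has matching number at most 2e+34+h. If w(H) is finite, then

$$\gamma_{\rm MB}(G(H))=\gamma'_{\rm MB}(G'(H))=3e+39+w(H).$$

*Proof.* Connectivity is immediate, and the order of G′(H) is 2(2m+14) + 2(k+1) + h. One side of a bipartition consists of V(H) and all copies of x_i, b, z_j, z′_j. It has 2(m+8)+h = 2e+34+h vertices, which bounds ν.

**Lower bound.** We describe a *forcing sequence* for Staller: if Dominator ever deviates from it, he loses.

*Phase 1.* In the S-game on G′(H), she claims u₀, u₁, …, u_k in turn. The reply to u_i must be d_i. Indeed, after any other reply at least one switch is still fresh. The only neighbours of its vertex x_{i+2} outside the switch are u_i and d_i, so Lemma 6(a) applies.

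In the D-game on G(H), the same argument at x₂ shows that Dominator must start with d₀. Staller then continues with u₁, …, u_k.

*Phase 2.* In each switch in turn, she claims x₀, which forces b by Lemma 6(b). She then plays x₁ → c₁, …, x_m → c_m.

*Phase 3.* She now owns all copies of all x_i. For each switch and each j, let i be the index with T_i = {x₀, z_j, z′_j}. She plays z_j → z′_j, using N[u_i]. She then plays p_j → q_j, using N[z_j] = {z_j, p_j, q_j, u_i}.

Dominator has now made (k+1) + 2(m+7) = 3e+39 moves. The game has not ended earlier, since the last z_j was undominated before his last move. Every vertex outside V(H) has been claimed, and Staller is to move.

If T_i is an edge of H, then u_i is undominated and the free part of N[u_i] is exactly T_i. So Staller can make Dominator use at least w(H) further moves.

**Upper bound.** In G(H), Dominator starts with d₀. In G′(H), he instead uses the pair {u₀,d₀} as one part in Lemma 5. Either way, one move dominates P₀ ∪ A ∪ F ∪ V(H). His other parts are as follows.

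1. The k pairs {u_i,d_i} with i ≥ 1. Hitting these dominates the remaining vertices x_i.
2. The hypergraph H. Hitting its edges dominates the corresponding vertices u_i.
3. In each switch, the four pairs {p_j,q_j} and {z_j,z′_j} with j = 1,2. Hitting these dominates z₁, z₂ and the two corresponding vertices u_i.
4. In each switch, the hypergraph Z on the remaining vertices defined next.

The edges of Z are the chain of m+2 triples

$$\{p_3,q_3,z_3\},\ \{z_3,z'_3,x_0\},\ \{x_0,c_1,x_1\},\ \dots,\ \{x_{m-1},c_m,x_m\} \tag{2}$$

and the three sets

$$\{x_0,b\},\qquad \{p_3,z_3,x_m,b\},\qquad \{q_3,z_3,x_m,b\}. \tag{3}$$

Hitting (2) dominates z₃, the corresponding u_i, and every c_i. Hitting (3) dominates all p_j and q_j, all d_i, and u₀ if present. So hitting all edges of all parts dominates the graph.

We claim that w(Z) ≤ m+3. If Staller starts with b, Dominator replies x₀. Every edge not yet hit then contains one of the m+1 disjoint pairs

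$$\{p_3,z_3\},\qquad \{q_3,x_m\},\qquad \{x_i,c_{i+1}\}\quad(1\le i\le m-1).$$

If she starts with v ≠ b, he replies b, which hits all of (3). Choose a triple T of (2) containing v, and delete v from it. From every other triple, delete the vertex it shares with the next triple in the direction of T. This leaves m+2 disjoint pairs of free vertices, one in each triple. The claim follows.

By Lemma 5, he wins within 1 + k + w(H) + 2(4 + m + 3) = 3e+39+w(H) moves. ∎

**Remark 8.** The forcing sequence never uses N[d₀]. It therefore remains valid in a larger graph containing G(H) as an induced subgraph, provided that Staller already owns every new vertex adjacent to G(H) − d₀.

## 5. Proofs of Theorems 1 and 2

Let G₀ be G(H) for the empty hypergraph H. It has 77 vertices, and γ_MB(G₀) = 39.

**Proof of Theorem 2.** Write n = 77+2j. Attach to d₀ exactly j pendant paths, each with two new vertices. The resulting graph is connected and bipartite.

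Dominator wins within 39+j moves by adding the j new pairs to his parts. By Remark 8, Staller can force 39 moves inside G₀. After that, each of the j new leaves requires a separate move. So γ_MB = 39+j = (n+1)/2. ∎

**Proof of Theorem 1.** All the necessity statements follow from (1).

(a) Let n ≥ 2t. Start with an edge y₁y₂. Attach a leaf ℓ to y₁, and join y₂ to every vertex of a new clique Q of order n−2t+1. Fix q ∈ Q.

Add t−2 disjoint edges v_iv′_i, with every v_i adjacent to y₁. These edges are of three kinds:

* for r−2 of them, v′_i is a leaf;
* for s−r of them, v′_i is also adjacent to y₂;
* for t−s of them, v′_i is also adjacent to y₁.

The graph is connected and has order n.

It is dominated by y₁, y₂ and the v_i of the first kind. The closed neighbourhoods of ℓ, q and the v′_i of the first kind are pairwise disjoint. Hence γ = r.

Every closed neighbourhood contains one of the t disjoint pairs {y₁,ℓ}, {y₂,q}, {v_i,v′_i}. Hence γ′_MB ≤ t. If Dominator starts with y₁, he then needs only {y₂,q} and the s−2 pairs of the first two kinds. Hence γ_MB ≤ s.

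For the lower bounds, observe the following.

* If Staller owns y₁, Dominator must hit the t disjoint sets {ℓ}, Q∪{y₂} and {v_i,v′_i}.
* If she owns y₂, he must hit s disjoint sets: {y₁,ℓ}, Q, and the pairs {v_i,v′_i} of the first two kinds.

In the S-game she can claim y₁, and in the D-game she can claim one of y₁, y₂. So the type is (r,s,t).

(c) Take the graph from (a) with t = s and order 2s, and attach n−2s ≥ 1 further leaves to y₁. The proofs that γ = r and γ_MB = s are unchanged. Staller wins the S-game by claiming y₁ and then one of its leaves.

(b) Let n ≥ 2s−1. Add to G₀ two vertices y₁, y₂, each with its own new leaf ℓ₁, ℓ₂. Join y₂ to all of W², and join y₁ to all other vertices of G₀. Then add:

* r−2 disjoint edges, each with exactly one end joined to y₁;
* s−r−39 disjoint edges, each with both ends joined to y₁;
* n−(2s−1) vertices, each with neighbourhood {y₁,d₀}.

Call the s−41 disjoint edges in the first two items *extra*. The graph is connected, and its order is 81 + 2(s−41) + n − (2s−1) = n.

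The leaves ℓ₁, ℓ₂ and the r−2 leaves on extra edges have pairwise disjoint closed neighbourhoods. Their r neighbours dominate the graph. Hence γ = r.

In the D-game, Dominator can use his strategy for G₀, which starts with d₀. He adds to his parts the pairs {y₁,ℓ₁}, {y₂,ℓ₂} and the extra edges. Hence γ_MB ≤ 39 + 2 + (s−41) = s.

Suppose Staller starts, or Dominator starts with a vertex other than d₀. Then d₀ is free, and for some i so is all of Wⁱ ∪ {y_i,ℓ_i}. Staller plays y_i → ℓ_i, which makes Wⁱ fresh. She then wins by Lemma 6(a) applied to x₂. Thus γ′_MB = ∞, and in the D-game Dominator must start with d₀.

After d₀, she plays y₁ → ℓ₁ and y₂ → ℓ₂. By Remark 8, she can then force 38 more moves in G₀. Finally, each extra edge requires a move of its own. Hence γ_MB ≥ 1+2+38+(s−41) = s. ∎

## 6. Proof of Theorem 3

Both problems lie in PSPACE, since the game tree has depth at most n and can be searched depth first.

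For hardness we reduce from the truth of quantified Boolean formulas, which is PSPACE-complete [10]. Let

$$\Phi=Q_1v_1\cdots Q_av_a\ \varphi,$$

where φ is a conjunction of c ≥ 1 nonempty clauses. Put M = 2a+c.

We define a hypergraph H_Φ on 2M vertices. *Level i* has four vertices: the literals v_i and v̄_i, and two further vertices o_i and o′_i. Each clause C has two vertices g_C and g′_C. Write O_i = {o₁,…,o_i}, with O₀ = ∅. The three edges of level i are

$$O_i\cup\{v_i,o'_i\},\qquad O_i\cup\{\bar v_i,o'_i\},\qquad
\begin{cases}O_{i-1}\cup\{v_i,\bar v_i\}&\text{if }Q_i=\exists,\\ O_i\cup\{v_i,\bar v_i\}&\text{if }Q_i=\forall.\end{cases}$$

For every clause C and every literal λ in C there is also a *clause edge* O_a ∪ {λ, g_C, g′_C}.

Every edge contains one of the M disjoint pairs {v_i,v̄_i}, {o_i,o′_i}, {g_C,g′_C}. So w(H_Φ) ≤ M.

**Lemma 9.** We have w(H_Φ) = M if and only if Φ is true. This remains so if an isolated vertex is added to H_Φ.

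*Proof.* The argument applies with or without the isolated vertex.

*Suppose Φ is true.* Staller treats the levels in order. At level i she obtains o_i and exactly one literal, which is declared true, and Dominator is forced to claim the other two vertices.

* If Q_i = ∃, she claims a literal that keeps the remaining formula true. This forces the other literal. She then claims o_i, forcing o′_i.
* If Q_i = ∀, she claims o_i. Any two of v_i, v̄_i, o′_i would now complete an edge, so Dominator must claim one of the three. She claims a literal among the other two, forcing the last vertex. The remaining formula stays true because the variable is universal.

At the end she owns O_a and a literal of every clause. Dominator has made 2a moves and must still hit every pair {g_C,g′_C}. So w(H_Φ) ≥ M.

*Suppose Φ is false.* Dominator will *reserve* some disjoint pairs of free vertices. Whenever Staller claims a vertex of a reserved pair, he claims the other, and we ignore these exchanges below. His *cost* is the number of pairs he has reserved plus the number of his other moves.

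He plays in stages, maintaining the following at the start of stage i:

* Values of v₁,…,v_{i−1} are fixed, the remaining formula is false, and he owns the false literals of these variables.
* Every edge of a level below i is hit or contains a reserved pair, and his cost is 2(i−1).
* All vertices of levels i and above, and all clause vertices, are free and unreserved.

He answers Staller's next move as follows.

1. *She claims o_i.* He chooses a value of v_i that keeps the formula false. He claims the false literal and reserves the true literal together with o′_i. The stage is complete.
2. *Q_i = ∃ and she claims v_i or v̄_i.* He declares that literal true, which keeps the formula false, and claims the other one. If her next move is o_i, he claims o′_i and the stage is complete. Otherwise he claims o_i.
3. *She makes any other move.* He claims o_i. If Q_i = ∃, he also reserves {v_i,v̄_i}, both of which are still free.

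Suppose he claims o_i at some stage i. Then every edge of H_Φ is hit or contains a reserved pair, and his cost is at most 2i < M.

Otherwise all a stages are completed, and he owns every literal of some clause. He then reserves {g_C,g′_C} for each of the other c−1 clauses, for a total cost of M−1.

In both cases he finishes by hitting the remaining reserved pairs, and wins in fewer than M moves. ∎

Let H be H_Φ, with or without the isolated vertex, and let e be its number of edges. By Proposition 7,

$$\left\lceil \frac{|V(G(H))|}{2}\right\rceil=\left\lfloor \frac{|V(G'(H))|}{2}\right\rfloor=3e+39+M.$$

Also γ_MB(G(H)) = γ′_MB(G′(H)) = 3e+39+w(H), which is finite. By Lemma 9, each graph attains its bound in (1) exactly when Φ is true.

Both graphs are connected, bipartite and constructible in polynomial time. The optional isolated vertex gives either parity of the order. ∎

## 7. Proof of Theorem 4

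**Sharpness.** Let H consist of two vertices and e ≥ 1 copies of the edge containing both, so that w(H) = 1. By Proposition 7,

$$\gamma_{\rm MB}(G(H))=\gamma'_{\rm MB}(G'(H))=3e+40,$$

while both graphs have ν ≤ 2e+36. Hence the value is at least 3ν/2 − 14. The paths in the switches show that ν tends to infinity with e.

**The strategy.** Suppose Dominator can win the game under consideration. Let D(v) be the set of currently undominated vertices in N[v]. Among the moves that preserve his win, he always chooses a vertex y with |D(y)| largest. Such a choice has the following property.

(∗) *If x is free and D(y) ⊆ D(x), then D(x) = D(y).*

This follows from a standard exchange argument (compare [1, Section 2]). Dominator could claim x and then follow the winning strategy for y with the roles of x and y exchanged. His final set would be the same, or would have x in place of y. In either case it would dominate G. So x also preserves his win, and maximality gives (∗).

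In particular D(y) ≠ ∅, because in an unfinished game some free vertex x has D(x) ≠ ∅.

**Rounds.** A *round* consists of a move of Dominator and the preceding move of Staller, if there is one. Call a vertex v *alive* if it is undominated, or if it is free and D(v) ≠ ∅. A vertex *dies* when it ceases to be alive. This happens at most once.

For the round in which Dominator claims y, we evaluate D(y) just before his move. The vertex y dies in this round.

**Claim.** In this round, either a neighbour of y dies or D(y) contains two neighbours of y.

*Proof.* Suppose D(y) contains at most one neighbour of y.

If it contains exactly one, say x, then x is alive at the start of the round and D(y) ⊆ {x,y} . If x belongs to Staller, it dies when y is claimed. If x is free, then D(y) ⊆ D(x), so (∗) gives D(x) = D(y). Again x dies.

It remains to consider D(y) = {y}. If y has a free neighbour x, then x dies by (∗) as before. Otherwise all neighbours of y belong to Staller, and there is at least one.

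Let x be the neighbour she claimed last. She claimed it in this round, since otherwise Dominator's previous move would have allowed her to win at once with y. At the start of the round x was free and y ∈ D(x). At the end it is claimed and dominated. So x dies. ∎

**Counting.** We use the Gallai–Edmonds theorem in the following form [4, Theorem 2.2.3 and the discussion after it]. There is a set X ⊆ V(G) such that every component K of G−X is factor-critical, say of order 2j_K+1, and

$$\nu(G)=|X|+\sum_K j_K .$$

Here *factor-critical* means that deleting any one vertex leaves a graph with a perfect matching. In particular, a component of order 3 is a triangle.

There are at most |X| rounds in which a vertex of X dies. Call the other rounds *ordinary*. In an ordinary round y lies in a component K of G−X. Let f_K and g_K count the ordinary rounds with y ∈ K and with |D(y)∩X| equal to 0 and 1, respectively.

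The sets D(y) of different rounds are disjoint. Charging 1/2 to each vertex of D(y)∩X in each ordinary round therefore shows that the total number of rounds is at most

$$|X|+\frac{|X|}{2}+\sum_K\Big(f_K+\frac{g_K}{2}\Big). \tag{4}$$

It remains to prove that 2f_K + g_K ≤ 3j_K for each component K. We drop the subscripts.

An *event* is the death of a vertex of K, or a vertex of K becoming dominated. There are at most 2(2j+1) events. In an ordinary round with y ∈ K, any neighbour of y that dies lies in K. So the Claim gives the following.

* A round counted by f contains at least three events. Either y and a neighbour die and a vertex of D(y) ⊆ K becomes dominated, or y dies and two neighbours in K become dominated.
* A round counted by g contains at least two events. The vertex y dies, and a neighbour of y in K dies or becomes dominated.

Consequently 3f + 2g ≤ 4j+2. We distinguish three cases.

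* If j = 0, then y has no neighbour in K, so f = g = 0.
* If j = 1, then K is a triangle. Dominator's first move in K dominates all of K, so f ≤ 1. Together with 3f+2g ≤ 6, this gives 2f+g ≤ 3.
* If j ≥ 2, then 2f+g ≤ (2/3)(3f+2g) ≤ (8j+4)/3 < 3j+1. Since 2f+g is an integer, it is at most 3j.

By (4), Dominator wins within 3ν(G)/2 moves. ∎

## 8. What remains open

Theorem 1 leaves undecided only the cases with t = ∞, s−r ≤ 38 and n ∈ {2s−1, 2s}.

The least odd order n > 1 of a connected graph with γ_MB = (n+1)/2 lies between 11 and 77. For the lower bound, suppose a matching misses only one vertex. Dominator can claim a neighbour of that vertex and then hit the other (n−3)/2 matching edges, winning within (n−1)/2 moves. So an extremal graph has ν ≤ (n−3)/2, and Theorem 4 gives n ≥ 11.
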